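# Topological Superfluidity of Spin-Orbit Coupled Multilayer Fermi Gases: Exact Phases and First-Order Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling several spin-orbit coupled Fermi gases is a way to multiply the number of Majorana fermions. Here we solve the mean-field classification for any number $M$ of layers, any real tunneling matrix and any positive layer-dependent pairing. A sharp inequality shows that the gap can close only at zero momentum. The winding number counts the singular values of one $M\times M$ matrix that lie below the Zeeman field. In one dimension, every stable self-consistent state with positive pairing has an explicit nonzero gap, at any coupling, so all topological transitions between such states are first order. At weak coupling and generic chemical potential, the uniform ground state has positive pairing and can realize every winding number up to $M$. In a shallow harmonic trap we prove the existence of $4M$ exponentially split Majorana modes, for smooth or sharp interfaces.

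A one-dimensional superfluid with spin-orbit (SO) coupling becomes topological when the Zeeman field exceeds $\sqrt{\mu^2+\Delta^2}$ [1,2]. In a trapped atomic gas, Majorana fermions (MFs) then appear at the phase boundaries [3,4]. Wang and Liu [5] extended this picture to two identical layers with tunneling $J$. Taking equal pairing in the layers, they obtained the critical fields $\sqrt{\Delta^2+(J\pm\mu)^2}$ and two topological phases, topo-I and topo-II. They also found up to eight MFs numerically in a trap.

Several MFs can share one boundary because of a chiral symmetry, whose winding number was identified by Tewari and Sau [6]. Coupled tubes were studied in refs. [7,8]. The closest treatment of unequal layers is that of Huang, Chan and Gong [9] in two dimensions. They derived the zero-momentum closing condition for a bilayer and proposed large Chern numbers for multilayers. They checked numerically that the gap closes nowhere else and that the layers share a phase. Pöyhönen *et al.* [10] proved a general necessary condition on the Zeeman field for nontrivial topology.

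The order of the transition is a separate question. A first-order boundary was found numerically in a single lattice chain for particular parameters [11]. Interacting Dirac theories also allow such transitions [12,13]. To our knowledge, no earlier work proves the multilayer phase diagram, or excludes gap closing in self-consistent states at all couplings.

In this article we prove both, starting from one anticommutation identity. We then show that positive pairing is selected at weak coupling, and we count the MFs in a trap without the local-density approximation.

## Results

### Model of the multilayer gas.

We set $\hbar=2m=1$. Atoms move along $x$ in $M$ layers. An arbitrary real symmetric matrix $T$ contains the tunneling amplitudes and the well offsets. The SO strength $\alpha>0$ and the Zeeman field $h>0$ are common to all layers, and layer $j$ has contact attraction $g_j>0$. As in ref. [5], we take zero Raman detuning and decouple only the pairing channel.

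In the Nambu basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, the Bogoliubov-de Gennes (BdG) Hamiltonian is

$$H(k)=(\xi+\alpha k\sigma_y)\tau_z-h\sigma_z+\operatorname{Re}\Delta\,\tau_x-\operatorname{Im}\Delta\,\tau_y,\qquad \xi=k^2+T-\mu, \tag{1}$$

where $\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_M)$. The zero-temperature grand potential per length, measured from the normal state, is

$$\Omega(\Delta)=\sum_j\frac{|\Delta_j|^2}{g_j}-\frac1{8\pi}\int\Big[\operatorname{tr}|H(k)|-\operatorname{tr}|H(k)|_{\Delta=0}\Big]dk. \tag{2}$$

Particle-hole conjugation is $\Xi\psi=\Sigma\bar\psi$, with $\Sigma=\sigma_y\tau_y$. Together with $\sigma_zH(k)\sigma_z=H(-k)$, it makes the spectrum symmetric about zero at each $k$. We write $E(k)$ for the smallest nonnegative eigenvalue. A Majorana wave function satisfies $\Xi\psi=\psi$.

We call $\Delta$ *positive* if every $\Delta_j>0$. The bilayer of ref. [5] has $M=2$, $T_{12}=J$, $T_{11}=T_{22}=0$ and $\Delta_1=\Delta_2$.

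### Classification for arbitrary tunneling and pairing.

For real $\Delta$, the chiral operator $\Sigma$ anticommutes with $H$, so it commutes with $\tau_zH$. In the basis $\sigma_y=\tau_y=\pm1$ of the sector $\Sigma=+1$, the matrix $\tau_zH$ is

$$q(k)=\begin{pmatrix}\xi+\alpha k+i\Delta&-h\\-h&\xi-\alpha k-i\Delta\end{pmatrix}.$$

In the other sector it is $q(k)^\dagger$. The winding number $\nu$ is the increase of $\arg\det q$ along the real line, divided by $2\pi$ [6].

**Theorem 1.** *Let $\Delta$ be positive, and let $s_1\le\dots\le s_M$ be the singular values of $T-\mu+i\Delta$.*

*(i) For every $k$,*

$$E(k)\ge\Delta_{\min}\frac{\alpha|k|}{\sqrt{\alpha^2k^2+h^2}},\qquad\text{and}\qquad E(0)=\min_n|s_n-h|. \tag{3}$$

*The critical fields are therefore exactly $s_1,\dots,s_M$.*

*(ii) Away from these fields,*

$$\nu=\#\{n:\ s_n<h\}. \tag{4}$$

*A hard wall binds at least $\nu$ exact Majorana zero modes.*

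*(iii) One has $\nu\le\#\{j:\Delta_j<h\}$, with equality when $T=\mu$.*

*Proof.* (i) Put $R=\sqrt{\alpha^2k^2+h^2}$ and

$$S=\alpha k\,\tau_x-h\,\sigma_x\tau_y,\qquad S^2=R^2 .$$

The term $\xi\tau_z$ anticommutes with $S$. The SO and Zeeman terms contribute $+2\alpha kh\,\sigma_z\tau_x$ and $-2\alpha kh\,\sigma_z\tau_x$ to $\{H,S\}$, and these cancel. Only the pairing term remains:

$$\{H(k),S\}=2\alpha k\,\Delta. \tag{5}$$

In a normalized eigenstate of energy $E$, this gives $E\langle S\rangle=\alpha k\langle\Delta\rangle$. The inequality in (3) follows.

At $k=0$, the matrix $(T-\mu)\tau_z+\Delta\tau_x$ commutes with $\sigma_z$. It is off-diagonal in the $\tau_y$ basis, with blocks $T-\mu\pm i\Delta$ up to phases. The eigenvalues of $H(0)$ are thus $\pm s_n-h\sigma_z$.

(ii) Put $B=\xi+i\Delta$. The off-diagonal blocks of $q$ are scalar, so $\det q=\det P$, where

$$P(k)=(B^\dagger-\alpha k)(B+\alpha k)-h^2=B^\dagger B-\alpha^2k^2-h^2-2i\alpha k\Delta .$$

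For $k>0$ the imaginary part of $P$ is negative definite, so every eigenvalue has argument in $(-\pi,0)$. As $k\to0^+$, the eigenvalues tend to $s_n^2-h^2$. Their arguments tend to $-\pi$ if $s_n<h$, and to $0$ otherwise. As $k\to\infty$, all arguments tend to $0$. The half-line $k>0$ therefore contributes $\pi\,\#\{s_n<h\}$. For $k<0$ the arguments lie in $(0,\pi)$, and the contribution is the same. This proves (4).

The polynomial $\det q$ is monic of degree $4M$. By the argument principle it has $2M+\nu$ roots in the upper half-plane. Hence, in the sector $\Sigma=\pm1$, the zero-energy solutions satisfy

$$\dim\{\text{decaying at }+\infty\}=2M\pm\nu,\qquad \dim\{\text{decaying at }-\infty\}=2M\mp\nu. \tag{6}$$

A hard wall imposes $2M$ conditions in each sector, so at least $\nu$ solutions survive. Their span is invariant under $\Xi$, and $\Xi^2=1$, so it has a Majorana basis.

(iii) By (4), there is a $\nu$-dimensional space on whose unit vectors $\|(T-\mu+i\Delta)u\|<h$. On this space $u^\dagger\Delta u=\operatorname{Im}u^\dagger(T-\mu+i\Delta)u<h$, and the min-max principle gives the bound. If $T=\mu$, the $s_n$ are the $\Delta_j$. ∎

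The bound (3) depends on neither $T$, $\mu$ nor $M$, so it is an Anderson-type theorem at finite Zeeman field. It is also sharp. For one layer, the eigenvalues obey $E^2=\xi^2+\Delta^2+R^2\pm2\sqrt{\xi^2R^2+h^2\Delta^2}$. Equality holds at $\xi^2=R^2-h^2\Delta^2/R^2$ whenever this is nonnegative.

For $M=2$, the $s_n$ reproduce the critical fields of refs. [5,9]. For this model, part (iii) refines the necessary condition of ref. [10] to each value of $\nu$.

The theorem also determines the Chern number, a question raised in ref. [5].

**Corollary 1.** *For a gapped stack of two-dimensional Rashba layers with positive pairing, the Chern number is given by (4), up to orientation. It equals the zero-momentum spin polarization.*

*Proof.* In polar coordinates the Hamiltonian is $e^{-i\varphi\sigma_z/2}H(k)e^{i\varphi\sigma_z/2}$, so (3) still applies. The negative-energy projector obeys $\partial_\varphi\Pi=-\frac i2[\sigma_z,\Pi]$. Hence

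$$\frac1{2\pi i}\iint\operatorname{tr}\Pi[\partial_k\Pi,\partial_\varphi\Pi]\,dk\,d\varphi=\tfrac12\operatorname{tr}\sigma_z[\Pi(0)-\Pi(\infty)].$$

Here $\Pi(\infty)=(1-\tau_z)/2$ contributes nothing. At $k=0$ there are $M\pm\nu$ negative levels with $\sigma_z=\pm1$. So $\frac12\operatorname{tr}\sigma_z\Pi(0)=\nu$, and this quantity is the spin polarization. ∎

### Self-consistent phase diagram.

So far $\Delta$ has been prescribed. We now return to one dimension and let $\Omega$ determine it.

Call a positive $\Delta$ *stable* if $t=0$ is a local minimum of $\Omega(\Delta_1+t,\dots,\Delta_M+t)$. Every positive local minimum of $\Omega$ is stable. So is every positive local minimum within the equal-pairing ansatz. Define

$$G=\sum_j\frac1{g_j},\qquad \beta=\min\Big\{1,\frac{\Delta_{\min}}{\sqrt2\,h}\Big\},\qquad k_0=\min\Big\{\frac h\alpha,\frac{\alpha\beta}4\Big\}.$$

**Theorem 2.** *For all $M$, $T$, $\mu$ and $g_j$, every stable positive state satisfies*

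$$\min_n|s_n-h|\ \ge\ \Lambda:=\frac{\alpha k_0\beta^2}{25}\,e^{-4\pi\alpha G/\beta},\qquad \min_kE(k)\ge\frac{\beta\Lambda}4. \tag{7}$$

The proof is in Methods. It rests on the Gross-Neveu logarithm [12]: as the gap closes, the curvature of $\Omega$ tends to $-\infty$.

A stable positive state thus never reaches a critical field. By (4), $\nu$ is constant along any continuous family of such states. **Every change of $\nu$ between them requires a jump of $\Delta$, so the transition is first order.** A uniform solution found at fixed density may pass through a gap closing, but there it is not a local minimum of $\Omega$.

At prescribed $\Delta$ and $\mu\neq0$, the bilayer has a topo-I window for every $J>0$. Self-consistency removes it at small $J$.

**Corollary 2.** *Fix $\alpha$, $\mu$, $g_1=g_2$ and $\eta>0$. There is $J_0>0$ such that the bilayer of ref. [5] has no stable topo-I state with $\Delta_1=\Delta_2$ when $0<J<J_0$, $h\le1/\eta$ and $\big|h-|\mu|\big|\ge\eta$.*

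*Proof.* Take $J<\eta/2$. If $h\le|\mu|-\eta$, then $h<s_1$ and $\nu=0$. Otherwise $h\ge|\mu|+\eta$, and the topo-I condition $h<s_2$ forces $\Delta^2>h^2-(|\mu|+J)^2\ge\eta^2/4$. Then $\Lambda$ has a positive lower bound independent of $J$ and $h$. But $s_1<h<s_2$ implies $\min_n|s_n-h|\le(s_2-s_1)/2\le J$. This contradicts (7) for small $J$. ∎

We next show that positivity follows from energy minimization at weak coupling. Let all $g_j=g$, and let the tunneling graph be connected, with $T_{jl}\le0$ for $j\ne l$. For a chain the signs can always be arranged so, without changing $\Delta$. Let $t_n$ and $\phi_n$ be the eigenvalues and real orthonormal eigenvectors of $T$. The normal bands are $k^2+t_n-\mu\pm R(k)$.

Call $\mu$ *regular* if Fermi points exist and each one is nonzero, belongs to a single band and has nonzero velocity. For an open chain the $t_n$ are distinct, so all but finitely many $\mu$ above the band bottom are regular.

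For a Fermi point $f$ in subband $n$, with momentum $k_f$ and velocity $v_f$, put $w_f(j)=\phi_n(j)^2$ and $b_f=\alpha|k_f|/R(k_f)$. Define

$$K=\sum_f\frac{b_f^2}{4\pi|v_f|}\,w_fw_f^{\mathsf T}.$$

The lowest band has a Fermi point, and its transverse mode is strictly positive. All entries of $K$ are therefore positive. Its largest eigenvalue $\kappa$ is simple and has a positive unit eigenvector $u$.

**Theorem 3.** *For regular $\mu$ and sufficiently small $g$, every minimizer of $\Omega$ over $\mathbb C^M$ is exactly positive, up to one global phase. Its direction tends to $u$ as $g\to0$, and $\nu=\#\{n:|t_n-\mu|<h\}$.*

The proof is in Methods. For an open chain with $2h>\max t_n-\min t_n$, varying $\mu$ gives ground states with each $\nu=0,1,\dots,M$.

Unequal pairing is unavoidable in general. For a uniform three-layer chain with only the lowest subband occupied, $\Delta_1:\Delta_2:\Delta_3\to1:2:1$.

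### Majorana fermions in a harmonic trap.

Write the trap potential as $X^2$, where $X=\varepsilon x$ and $\varepsilon$ is half the trap frequency. The BdG operator is

$$\mathcal H=(p^2+T-\mu+X^2+\alpha p\sigma_y)\tau_z-h\sigma_z+\Delta(X)\tau_x,\qquad p=-i\partial_x .$$

Theorem 2 suggests that the local pairing jumps at phase boundaries, so we allow discontinuities. Let $\Delta(X)$ be bounded and positive. Assume that, apart from finitely many points $X_1<\dots<X_r$ with $r\ge1$, it is continuous and no local singular value $s_n(X)$ equals $h$. Let $\nu_0,\dots,\nu_r$ be the values of (4) on the successive intervals, and put

$$N=\sum_{i=1}^r|\nu_i-\nu_{i-1}|.$$

**Theorem 4.** *(a) For every small $d>0$ there is $c>0$ such that the following holds for all small $\varepsilon$. There are $N$ orthonormal Majorana wave functions, of which $|\nu_i-\nu_{i-1}|$ are supported in $|X-X_i|\le3d$, with $\|\mathcal H\psi\|\le e^{-c/\varepsilon}\|\psi\|$ on their span. In particular, at least $N$ eigenvalues satisfy $|E|\le e^{-c/\varepsilon}$. This remains true if $\Delta$ is replaced on each $|X-X_i|<d/2$ by any uniformly bounded real profile, which may depend on $\varepsilon$.*

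*(b) Suppose that $\Delta$ is $C^1$ with bounded derivative, and that at each $X_i$ one simple singular value crosses $h$ with nonzero slope. Then, for small $\varepsilon$, exactly $N=r$ eigenvalues are exponentially small. All others obey $|E|\ge c'\sqrt\varepsilon$ with $c'>0$.*

The proof is in Methods. Statements of this type are known for Dirac domain walls [14], and for a single layer with a linearized trap [4]. Here (3) excludes any further low-energy contribution from the Fermi points.

As an example, take a uniform open chain with hopping $J$, so that $\|T\|<2J$. Suppose that

$$h\ge2J+\sup_{j,X}\Delta_j(X),\qquad \mu>2J+h .$$

Then $\nu=0$ at the centre and far outside, while $\nu=M$ at $X=\pm\sqrt\mu$. Thus **$N\ge4M$, at a Zeeman field that does not grow with $M$.** The finiteness assumption is automatic for constant $\Delta$, because the $X_i$ are then roots of a nonzero polynomial. The case $M=2$ gives eight modes, the largest number found numerically in ref. [5].

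## Discussion

The two topological phases of the bilayer are the first members of the family (4). This family covers arbitrary real tunneling and positive pairing, in one and two dimensions. In one dimension, self-consistency replaces its gap closings by jumps and eliminates the symmetric topo-I state at small tunneling. This is consistent with the steep order-parameter profiles at the MF positions in ref. [5]. The mechanism is specific to one dimension, and continuous transitions are found in two [15].

The results have three limits.

- They concern zero-temperature mean-field theory. Number-conserving fluctuations require a separate analysis [16].
- Theorems 2 and 3 concern pair fields independent of $x$. Theorem 4 takes the profile as given, and we have not proved that the fully self-consistent trapped profile meets its hypotheses.
- Several MFs at the same interface are protected only while the chiral symmetry holds [6].

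## Methods

Below, $c$ and $C$ denote positive constants independent of $g$ and $\varepsilon$.

### The gap of stable states.

We prove Theorem 2. The function $f_k(t)=\operatorname{tr}|H(k)+t\tau_x|$ is convex in $t$ and even in $k$. Stability gives, for small $t$,

$$2Gt^2\ge\frac1{8\pi}\int[f_k(t)+f_k(-t)-2f_k(0)]\,dk .$$

The integrand is nonnegative. For $k\ne0$, $H(k)$ is invertible by (3), so $f_k$ is smooth near $t=0$. Fatou's lemma and second-order perturbation theory give

$$8\pi G\ge\int_0^\infty f_k''(0)\,dk,\qquad f_k''(0)=4\sum_{E_a>0>E_b}\frac{|\langle a|\tau_x|b\rangle|^2}{E_a-E_b}. \tag{8}$$

For $k>0$, $E(k)$ is continuous and piecewise analytic. Let $\psi$ be the unit eigenvector of its analytic branch, and put $Y=\langle\psi|\sigma_y\tau_z|\psi\rangle$. The Hellmann-Feynman formula $E'=2k\langle\tau_z\rangle+\alpha Y$ gives $\alpha|Y|\ge E'-2k$.

Keep only the term $a=\psi$, $b=\Sigma\psi$ in (8). Since $\tau_x\Sigma=i\sigma_y\tau_z$, this term is $2Y^2/E$. Using $Y^2\ge2\beta|Y|-\beta^2$, we obtain for $0<k_1<k_0$

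$$4\pi G\ge\int_{k_1}^{k_0}\Big[\frac{2\beta}\alpha(E'-2k)-\beta^2\Big]\frac{dk}{E}. \tag{9}$$

On $(0,k_0]$, equation (3) gives $E\ge\beta\alpha k$. Weyl's eigenvalue inequality gives

$$|E(k)-E(0)|\le\alpha k+k^2\le2\alpha k. \tag{10}$$

If $E(0)\ge\alpha k_0$, then $E(0)\ge\Lambda$ already. Otherwise choose $k_1\in(E(0)/\alpha,k_0)$, so that $E(k_1)\le3\alpha k_1$. Then (9) and $k_0\le\alpha\beta/4$ yield

$$4\pi G\ge\frac{2\beta}\alpha\ln\frac{\beta k_0}{3k_1}-\frac{4k_0}{\alpha^2}-\frac\beta\alpha\ln\frac{k_0}{k_1}\ge\frac\beta\alpha\ln\frac{\beta^2k_0}{9e\,k_1}.$$

Let $k_1\downarrow E(0)/\alpha$. Since $9e<25$, we get $E(0)\ge\Lambda$.

For $|k|\le\Lambda/4\alpha$, equation (10) gives $E\ge\Lambda/2$. For larger $|k|$, the right side of (3) is increasing in $|k|$ and gives $E\ge\beta\Lambda/4$. ∎

### The minimizer at weak coupling.

We prove Theorem 3. Regard $\Delta$ as a vector in $\mathbb C^M$, and put $L=\ln(1/|\Delta|)$.

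*Minimizers are small.* For $|k|\le C(1+|\Delta|)^{1/2}$, the integrand in (2) is $O(|\Delta|)$. For larger $|k|$ it is $O(|\Delta|^2/k^2)$, by second-order perturbation theory. Hence

$$\Omega\ge|\Delta|^2/g-C(|\Delta|+|\Delta|^{3/2}).$$

Since $\Omega(0)=0$, minimizers exist and tend to zero with $g$.

*A real gap equation.* Put $D=\det(H(k)-i\omega)$ and $D_0=D|_{\Delta=0}$. Then $D=\prod_{a=1}^{2M}(E_a^2+\omega^2)$, where $\pm E_a$ are the eigenvalues of $H(k)$, and

$$\Omega=\frac{|\Delta|^2}g-\frac1{8\pi^2}\iint\ln\frac D{D_0}\,d\omega\,dk .$$

The polynomial $D$ is invariant under $\Delta\to e^{i\theta}\Delta$. It is also invariant under $\Delta\to\bar\Delta$, as follows by conjugating $H$ and applying $\sigma_z$. An $O(2)$-invariant polynomial in plane vectors is a polynomial in their inner products [17]. We may thus write $D$ as a real polynomial in $\omega$, $k$ and $\Gamma_{jl}=\operatorname{Re}\bar\Delta_j\Delta_l$, symmetrically in $j,l$. Whenever the spectrum is gapped,

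$$\frac{\partial\Omega}{\partial\bar\Delta}=\frac\Delta g-\mathcal K\Delta,\qquad \mathcal K_{jl}=\frac1{8\pi^2}\iint\frac{\partial D/\partial\Gamma_{jl}}{D}\,d\omega\,dk. \tag{11}$$

The matrix $\mathcal K$ depends on $\Delta$, but it is real and symmetric even for complex $\Delta$.

Give $k,\omega,\Gamma$ the weights $1,2,4$. Then $D$ has weighted degree at most $8M$, so the integrand in (11) is $O((k^4+\omega^2)^{-1})$ at infinity. For small $\Delta$, the region outside fixed small discs around the points $(\omega,k)=(0,k_f)$ therefore contributes $O(1)$ to $\mathcal K$ and $O(|\Delta|^2)$ to $\Omega$.

*The Fermi points.* At $k_f$, the normal BdG matrix has one particle and one hole zero mode. Their spinors have overlap of modulus $b_f$, so their pairing matrix element has modulus $b_f|w_f\cdot\Delta|$.

Put $z=k-k_f$, $\rho^2=\omega^2+z^2$ and $\varrho^2=\rho^2+|\Delta|^2$. Taking the Schur complement onto the two zero modes gives

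$$D=a_f\big[\omega^2+v_f^2z^2+b_f^2|w_f\cdot\Delta|^2\big]+O(\varrho^3),$$

with $a_f>0$. Comparing the coefficients linear in $\Gamma$ gives

$$\partial D/\partial\Gamma_{jl}=a_fb_f^2w_f(j)w_f(l)+O(\varrho).$$

Every $w_f\cdot u$ is positive. So, for small $\Delta$ with direction near $e^{i\theta}u$, we have $D\ge c\varrho^2$ in each disc. There the integrand of (11) is

$$\frac{b_f^2w_f(j)w_f(l)}{\omega^2+v_f^2z^2+b_f^2|w_f\cdot\Delta|^2}+O(1/\varrho).$$

Integrating, we find for these directions

$$\mathcal K=LK+O(1). \tag{12}$$

Integrating (11) along the ray through $u$ gives $\Omega(su)=s^2[1/g-\kappa\ln(1/s)+O(1)]$. Optimizing over $s$ gives

$$\min\Omega\le-c\,e^{-2/(g\kappa)}. \tag{13}$$

*Other directions are excluded.* Let $\Delta$ be small, with arbitrary direction. For $\rho\ge|\Delta|$ in a disc,

$$\ln\frac D{D_0}\le\frac{D-D_0}{D_0}=\frac{b_f^2|w_f\cdot\Delta|^2}{\omega^2+v_f^2z^2}+O(|\Delta|^2/\rho).$$

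For $\rho<|\Delta|$, we have $D/D_0\le C|\Delta|^2/\rho^2$, whose logarithm integrates to $O(|\Delta|^2)$. With $\lambda=\Delta^\dagger K\Delta/|\Delta|^2\le\kappa$, it follows that

$$\Omega\ge-e^{-2L}(\lambda L+C-1/g).$$

A minimizer has $\Omega<0$, so $\lambda>0$ for small $g$. Maximizing over $L$ then gives $\Omega\ge-\frac\lambda2e^{-2(1/g-C)/\lambda}$. Comparison with (13) forces $\lambda=\kappa-O(g)$. As $\kappa$ is simple, the direction of the minimizer approaches $u$, up to a phase.

*Exact positivity.* Equation (12) now applies to the minimizer, so all entries of $\mathcal K$ are positive for small $g$. By (11), $\Delta$ is an eigenvector of this real symmetric matrix. Being close to $e^{i\theta}u$ in direction, it is not orthogonal to the positive Perron eigenvector of $\mathcal K$. It is therefore a multiple of that eigenvector.

Finally, the singular values tend to the numbers $|t_n-\mu|$. None of these equals $h$, because $k=0$ is not a Fermi point. Equation (4) completes the proof. ∎

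### The spectrum in the trap.

We prove Theorem 4 using the standard localization and exponential-weight methods [18,19]. Let $H_X(k)$ be (1) with the coefficients frozen at $X$.

Choose a smooth partition $\sum_n\chi_n^2=1$ with bounded overlap, supports of $x$-length $2\varepsilon^{-1/2}$, $|\chi_n'|\le C\sqrt\varepsilon$ and $|\chi_n''|\le C\varepsilon$. Then

$$\sum_n\|\mathcal H\chi_n\psi\|^2\le2\|\mathcal H\psi\|^2+C\varepsilon\|\psi\|_{H^1}^2. \tag{14}$$

On each support, $X$ varies by at most $2\sqrt\varepsilon$. We can therefore freeze the coefficients there and take Fourier transforms.

*Part (a).* Let $6d$ be smaller than the spacing of the $X_i$. Let $\mathcal H_i$ agree with $\mathcal H$ on $|X-X_i|\le3d$, with its coefficients held constant beyond that interval.

In each chiral sector, the zero-energy equation has a $4M$-dimensional solution space. By (6), in the sector $\Sigma=\pm1$ the solutions decaying on the right and on the left form subspaces of dimensions $2M\pm\nu_i$ and $2M\mp\nu_{i-1}$. In one sector these intersect in dimension at least $|\nu_i-\nu_{i-1}|$. Thus $\ker\mathcal H_i$ contains that many orthonormal Majorana functions. This count does not depend on the profile near $X_i$.

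On $|X-X_i|\ge d/2$, the frozen matrices of $\mathcal H_i$ obey $|H_X(k)|\ge c(1+k^2)$, by Theorem 1 and compactness. The freezing error tends to zero by uniform continuity. Hence (14), applied to $\mathcal H_i$, gives for small $\varepsilon$

$$\|\mathcal H_i\phi\|\ge c\|\phi\|_{H^2}\quad\text{for }\phi\text{ supported in }|X-X_i|\ge d/2. \tag{15}$$

Let $\psi\in\ker\mathcal H_i$ be normalized. The coefficients are bounded, so $\|\psi\|_{H^2}\le C$. Choose a cutoff $\vartheta$ that vanishes for $|X-X_i|\le d/2$ and equals $1$ for $|X-X_i|\ge d$. Choose a weight $W$ that vanishes for $|X-X_i|\le d$ and equals $d/2\varepsilon$ for $|X-X_i|\ge2d$, with $|W'|,|W''|\le1$.

For $\phi=e^{\zeta W}\vartheta\psi$ with $0<\zeta\le1$, commuting $\mathcal H_i$ through the two factors gives

$$\|\mathcal H_i\phi\|\le C\zeta\|\phi\|_{H^1}+C .$$

For a small fixed $\zeta$, equation (15) implies $\|\phi\|_{H^2}\le C$. So $\psi$ is $O(e^{-\zeta d/2\varepsilon})$ in $H^1$ on $|X-X_i|\ge2d$.

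Cut these functions off smoothly between $2d$ and $3d$. Functions from different interfaces then have disjoint supports. Their Gram matrix is real and exponentially close to the identity, so orthonormalization preserves the Majorana condition. This gives the required $N$ functions. The operator $\mathcal H$ has discrete spectrum, and the min-max principle for $\mathcal H^2$ gives the eigenvalues.

*Part (b).* Each crossing changes $\nu$ by one, so $N=r$. Let $\delta(X)$ be the distance to the nearest $X_i$.

On bounded sets of $(X,k)$, equation (3) gives $|H_X(k)|\ge c|k|$. Transversality gives $|H_X(k)|\ge c\,\delta(X)-C|k|$. Outside a large bounded set, the term $k^2+X^2$ dominates. Together these yield

$$|H_X(k)|\ge c\,(|k|+\delta(X))\quad\text{for all }X,k .$$

The freezing error is now $O(\sqrt\varepsilon\,(1+\delta))$. Inserting this in (14) and absorbing the small terms gives

$$\|p\psi\|+\|\delta\,\psi\|\le C\|\mathcal H\psi\|+C\sqrt\varepsilon\,\|\psi\|. \tag{16}$$

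Suppose that, along a sequence $\varepsilon\to0$, there were $r+1$ orthonormal eigenfunctions with energies $o(\sqrt\varepsilon)$. Near each $X_i$, rescale them unitarily to the variable $y=(X-X_i)/\sqrt\varepsilon$. By (16), they are bounded in $H^1$, and their weight outside the $r$ windows $|y|\le y_0$ is at most $C/y_0^2$. Rellich's theorem gives a subsequence with $r+1$ orthonormal limits in the direct sum of $r$ spaces $L^2(dy)$.

At leading order, the eigenvalue equation forces the $i$th component $\phi$ of each limit to take values in $\ker H_{X_i}(0)$. This kernel is two-dimensional. Projecting onto it, dividing by $\sqrt\varepsilon$ and passing to the limit in distributions gives

$$-iv\,\phi'+yA\,\phi=0 .$$

Here the Hermitian matrices $v$ and $A$ are the projections of $\alpha\sigma_y\tau_z$ and $\partial_XH_X(0)$.

The eigenvalues of $v$ are the band slopes at $k=0$, so $v$ is invertible by (3). The current $\phi^\dagger v\phi$ is constant in $y$, and it vanishes for a square-integrable solution. If all solutions were square integrable, $v$ would be zero. Each interface therefore supports at most one independent limit. The limits span at most $r$ dimensions, which is a contradiction.

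Thus, for some $c'>0$ and all small $\varepsilon$, at most $r$ eigenvalues have $|E|<c'\sqrt\varepsilon$. Part (a) supplies $r$ exponentially small ones. ∎

## References

1. R. M. Lutchyn, J. D. Sau and S. Das Sarma, Phys. Rev. Lett. **105**, 077001 (2010).
2. Y. Oreg, G. Refael and F. von Oppen, Phys. Rev. Lett. **105**, 177002 (2010).
3. X.-J. Liu and H. Hu, *Topological superfluid in one-dimensional spin-orbit coupled atomic Fermi gases*, arXiv:1201.5663.
4. R. Wei and E. J. Mueller, Phys. Rev. A **86**, 063604 (2012).
5. L.-L. Wang and W.-M. Liu, *Topological superfluidity of spin-orbit coupled bilayer Fermi gases*, arXiv:1601.03914.
6. S. Tewari and J. D. Sau, *Topological invariants for spin-orbit coupled superconductor nanowires*, arXiv:1111.6592.
7. T. Mizushima and M. Sato, *Topological phases of quasi-one-dimensional fermionic atoms with a synthetic gauge field*, arXiv:1302.4341.
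8. C. Qu *et al.*, *Majorana fermions in quasi-1D and higher dimensional ultracold fermionic optical lattices*, arXiv:1310.7557.
9. B. Huang, C. F. Chan and M. Gong, *Large Chern number topological superfluids in coupled layer system*, arXiv:1408.3163.
10. K. Pöyhönen, D. Varjas, M. Wimmer and A. R. Akhmerov, *Minimal Zeeman field requirement for a topological transition in superconductors*, arXiv:2011.08263.
11. P. Wang, W. Yi and G. Xianlong, *Topological phase transition in the quench dynamics of a one-dimensional Fermi gas*, arXiv:1404.6848.
12. D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).
13. B. Roy, P. Goswami and J. D. Sau, *Continuous and discontinuous topological quantum phase transitions*, arXiv:1507.00722.
14. J. Lu, A. B. Watson and M. I. Weinstein, *Dirac operators and domain walls*, arXiv:1808.01378.
15. S. Tewari, T. D. Stanescu, J. D. Sau and S. Das Sarma, New J. Phys. **13**, 065004 (2011).
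16. J. Ruhman, E. Berg and E. Altman, Phys. Rev. Lett. **114**, 100401 (2015).
17. H. Weyl, *The Classical Groups* (Princeton University Press, 1939), Ch. II.
18. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
19. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
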